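\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}[conjecture]{Problem}
\newcommand\E{\mathbb{E}}

\begin{document}
\title{Acyclic edge coloring of almost all graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The acyclic chromatic index $\chi'_a(G)$ is the smallest number of colors in a proper edge coloring of $G$ in which every cycle receives at least three colors. It is conjectured to be at most $\Delta(G)+2$. We prove this bound for almost every graph with a prescribed degree sequence, provided that the maximum degree $\Delta$ and the number $m$ of edges satisfy $\Delta\le m^{1/11-\varepsilon}$. If $\Delta$ is even, then $\Delta+1$ colors suffice. In the wider range $\Delta=o(m^{1/3})$, almost every such graph has an acyclic coloring of all but $O(\Delta^2\log m)$ of its edges with $2\lceil\Delta/2\rceil$ colors.
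\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. We write $[k]=\{1,\dots,k\}$, and logarithms are natural. A proper edge coloring is \emph{acyclic} if no cycle is bichromatic, and $\chi'_a(G)$ is the smallest number of colors in such a coloring of $G$.

Throughout, $\mathbf d=(d_1,\dots,d_n)$ is a graphical sequence of positive integers with maximum $\Delta$ and sum $2m$. We denote by $G(\mathbf d)$ a uniformly random graph on $[n]$ with these degrees. An event holds \emph{with high probability} if its probability tends to $1$ as $m\to\infty$.

Alon, McDiarmid and Reed \cite{AMR} showed that $\chi'_a(G)=O(\Delta(G))$. Esperet and Parreau \cite{EP} obtained the bound $4\Delta(G)-4$, and the constant has since been lowered further; see \cite{KLS}. The central problem of the subject is due to Fiam\v{c}\'{\i}k \cite{Fi} and to Alon, Sudakov and Zaks \cite{ASZ}.

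\begin{conjecture}\label{conj}
Every graph $G$ satisfies $\chi'_a(G)\le\Delta(G)+2$.
\end{conjecture}

The conjecture is known for several sparse classes. Hou \cite{Hou} proved it for graphs of maximum average degree less than $4$, and Cranston \cite{Cr} showed that $\Delta(G)$ colors suffice for planar graphs of large maximum degree. Alon, Sudakov and Zaks \cite{ASZ} proved it for graphs of girth at least $c\Delta(G)\log\Delta(G)$, and for almost all $d$-regular graphs with $d$ fixed. Ne\v{s}et\v{r}il and Wormald \cite{NW} then showed that, for fixed $d$, almost all $d$-regular graphs have acyclic chromatic index $d+1$.

We do not settle Conjecture \ref{conj}. We prove it for almost all graphs with given degrees, where the degrees may be irregular and may grow as a small power of the number of edges.

\begin{theorem}\label{main}
Let $\varepsilon>0$ be fixed and let $\Delta\le m^{1/11-\varepsilon}$. Then with high probability
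\[
\chi'_a(G(\mathbf d))\le 2\lceil\Delta/2\rceil+1\le\Delta+2 .
\]
\end{theorem}

\begin{theorem}\label{almost}
Let $\Delta^3=o(m)$. For large $m$, with probability at least $1-m^{-\Delta^2}$, the graph $G(\mathbf d)$ has a set $B$ of $O(\Delta^2\log m)$ edges such that $\chi'_a(G(\mathbf d)-B)\le2\lceil\Delta/2\rceil$. The implied constant is absolute.
\end{theorem}

For $d\ge2$, a $d$-regular graph needs at least $d+1$ colors, because the union of two disjoint perfect matchings contains a cycle. Hence Theorem \ref{main} has the following consequence.

\begin{corollary}
Let $\varepsilon>0$ be fixed and let $2\le d\le n^{1/10-\varepsilon}$ with $dn$ even. Then almost every $d$-regular graph $G$ on $n$ vertices has $\chi'_a(G)=d+1$ if $d$ is even, and $\chi'_a(G)\in\{d+1,d+2\}$ if $d$ is odd.
\end{corollary}

The last step of our proof follows \cite{ASZ,NW}: a well separated matching receives a new color and destroys all bichromatic cycles. When $\Delta$ is a power of $m$, the graph has too many short cycles for us to start from an arbitrary proper coloring. We find a better one by comparison with a planted model, in which the coloring is chosen before the graph. This general method was used for vertex colorings by Achlioptas and Coja-Oghlan \cite{AC}. Here the comparison follows from two known inequalities for permanents and needs no second moment calculation. For regular graphs of even order and growing degree, Gao \cite{Gao} and Hollom et al.\ \cite{HLMPW} obtained finer comparisons by studying the number of perfect matchings, in the latter paper for $d\le n^{1/10}$. We do not use their results.

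\section{Properties of random pairings}

Put $k=\lceil\Delta/2\rceil$ and $K=2k$. Give each vertex $v$ a set of $K$ \emph{points}, of which $d_v$ are \emph{real} and the others are \emph{dummy}. Let $2r=Kn-2m$ be the number of dummy points. Let $P$ be a uniformly random partition of the real points into pairs, and let $Q$ be an independent uniformly random partition of the dummy points into pairs.

Regarding pairs as edges, $P$ is a multigraph with degree sequence $\mathbf d$, and $P\cup Q$ is a $K$-regular multigraph. Both may have loops. Conditioned on being simple, $P$ is distributed as $G(\mathbf d)$.

We need three known facts. The first is a weak form of the enumeration formula of McKay and Wormald.

\begin{fact}[\cite{MW}]\label{simple}
There is an absolute constant $c$ such that, if $\Delta^3=o(m)$ and $m$ is large, then $P$ is simple with probability at least $e^{-c\Delta^2}$.
\end{fact}

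\begin{fact}[Schrijver \cite{S98}]\label{schrijver}
A $j$-regular bipartite multigraph with $n$ vertices on each side has at least $\big((j-1)^{j-1}/j^{j-2}\big)^n$ perfect matchings.
\end{fact}

\begin{fact}[Carlen, Lieb and Loss \cite{CLL}]\label{cll}
If every row of a real $K\times K$ matrix has Euclidean norm $1$, then its permanent is at most $K!/K^{K/2}$.
\end{fact}

Here and below $0^0=1$. A \emph{labeling} assigns, at each vertex, the $K$ labels $(i,+),(i,-)$ with $i\in[k]$ bijectively to the points of that vertex. It is \emph{compatible} with $(P,Q)$ if every pair of $P\cup Q$ has the labels $(i,+)$ and $(i,-)$ for some $i$. Let $Z=Z(P,Q)$ be the number of compatible labelings, and put
\[
Z_0=\big(K!/K^k\big)^n .
\]
The next two lemmas show that $Z$ is never much smaller than its mean.

\begin{lemma}\label{lower}
$Z(P,Q)\ge Z_0$ for all $P$ and $Q$.
\end{lemma}

\begin{proof}
We first choose the signs, using Schrijver's argument for Eulerian orientations \cite{S83}. Call a signing of the points \emph{balanced} if every vertex has $k$ points of each sign and every pair of $P\cup Q$ has one point of each sign. There are $((K-1)!!)^n$ ways to split the points of every vertex into pairs. Each such splitting forms, together with $P\cup Q$, a union of even cycles on the points. Hence some balanced signing gives opposite signs to the two points of every pair of the splitting. A given balanced signing does this for exactly $(k!)^n$ splittings. So there are at least $((K-1)!!/k!)^n$ balanced signings.

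Fix one of them. Split each vertex into two, one carrying its positive points and the other its negative points. This turns $P\cup Q$ into a $k$-regular bipartite multigraph. Its ordered decompositions into perfect matchings correspond to the compatible labelings with the given signs. By Fact \ref{schrijver}, their number is at least
\[
\prod_{j=1}^k\left(\frac{(j-1)^{j-1}}{j^{j-2}}\right)^n=\left(\frac{(k!)^2}{k^k}\right)^n .
\]
The lemma follows, since $(K-1)!!\,k!/k^k=K!/K^k$.
\end{proof}

\begin{lemma}\label{upper}
$\E Z\le(15n^2)^kZ_0$.
\end{lemma}

\begin{proof}
A labeling can be compatible only if, for every $i$, the labels $(i,+)$ and $(i,-)$ occur on the same number $m_i$ of real points. Each of them then occurs on $r_i=n-m_i$ dummy points. There are at most $(n+1)^k$ possible \emph{profiles} $(m_1,\dots,m_k)$. Fix one. If $r=0$, all factors below that concern dummy points are omitted.

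We have $(2j-1)!!\ge(2j/e)^j$ for all $j$, and $j!\le e\sqrt n\,(j/e)^j$ for $0\le j\le n$. Thus a labeling with this profile is compatible with probability
\[
\frac{\prod_i m_i!}{(2m-1)!!}\cdot\frac{\prod_i r_i!}{(2r-1)!!}\le(e^2n)^k\,w,
\quad\text{where}\quad
w=\prod_{i=1}^k\Big(\frac{m_i}{2m}\Big)^{m_i}\Big(\frac{r_i}{2r}\Big)^{r_i}.
\]

For each vertex $v$, form a matrix $A_v$ whose rows are the points of $v$ and whose columns are the labels. The entry in column $(i,\pm)$ is $\sqrt{m_i/(2m)}$ for a real point and $\sqrt{r_i/(2r)}$ for a dummy point. Every row has norm $1$, so $\prod_v\operatorname{per}A_v\le Z_0$ by Fact \ref{cll}. When this product is expanded, each labeling contributes a nonnegative term, and each labeling with our profile contributes $w$.

Hence the profile contributes at most $(e^2n)^kZ_0$ to $\E Z$. Finally, $e^2n(n+1)\le15n^2$.
\end{proof}

Let $\lambda$ be a compatible labeling, and let $F_i$ consist of the edges of $P$ with labels $(i,\pm)$. Each $F_i$ has maximum degree at most $2$. A \emph{$\lambda$-coloring} leaves exactly one edge of each odd cycle of each $F_i$ \emph{blank}, and colors the remaining edges of $F_i$ properly with $2i-1$ and $2i$. Loops and double edges count as cycles.

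Let $b(\lambda,P)$ be the smallest size of an edge set that, for some $\lambda$-coloring, contains all blank edges and meets all bichromatic cycles.

\begin{lemma}\label{planted}
Fix a labeling $\lambda$ that is compatible with positive probability. For every $t>0$,
\[
\Pr\big(b(\lambda,P)>3t\mid\lambda\text{ is compatible}\big)\le3\cdot2^{-t}(en)^{3K^2}.
\]
\end{lemma}

\begin{proof}
Under this condition, $F_i$ is given by a uniformly random bijection from the real points labeled $(i,+)$ to those labeled $(i,-)$. These bijections are independent. Choose a $\lambda$-coloring uniformly at random, and let $M_1,\dots,M_K$ be its color classes. The colored multigraphs $F_1,\dots,F_k$ are still independent.

Let $B_0$ contain one edge of each cycle of each $F_i$, namely the blank edge if the cycle is odd. Reveal each bijection one pair at a time. When $j$ partners remain for the next point, at most one of them closes a cycle. Hence
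\[
\E\,2^{|B_0|}\le\Big(\prod_{j=1}^n(1+1/j)\Big)^k=(n+1)^k .
\]

Now let $\alpha\in\{2i-1,2i\}$, and condition on the colored multigraphs $F_1,\dots,F_{i-1}$. A vertex incident with $F_i$ has one of three \emph{types}, according as its real points carry $(i,+)$ only, $(i,-)$ only, or both. The distribution of $M_\alpha$ is invariant under all permutations of the vertices that preserve types. Condition also on which vertices are covered by $M_\alpha$ and on the type of the partner of each. Then $M_\alpha$ is a union of at most six independent uniformly random perfect matchings, each within one fixed set or between two fixed sets.

Reveal these matchings one edge at a time, each time taking an uncovered vertex $u$ and revealing its partner. Put the new edge into $B_\alpha$ if it closes a cycle in $M_\alpha\cup M_\beta$ for some $\beta\le2i-2$. For each $\beta$ at most one partner does so, namely the other end of the current $\alpha,\beta$-path that starts at $u$. If there are $j$ possible partners, the edge therefore enters $B_\alpha$ with probability at most $K/j$. Within each of the six matchings, no value of $j$ occurs twice. So the conditional expectation of $2^{|B_\alpha|}$ is at most
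\[
\Big(\prod_{j=1}^n(1+K/j)\Big)^6\le(en)^{6K}.
\]

Let $X$ be any one of $|B_0|$, $\sum_i|B_{2i-1}|$ and $\sum_i|B_{2i}|$. The estimates above give $\E\,2^X\le(en)^{3K^2}$. The set $B_0\cup B_1\cup\dots\cup B_K$ contains all blank edges and meets all bichromatic cycles. Markov's inequality completes the proof.
\end{proof}

The last lemma of this section is a standard bound on the density of small subgraphs.

\begin{lemma}\label{density}
Fix $0<\eta\le1$, and let $s_0\ge1$ satisfy $\Delta(\Delta^2s_0/m)^\eta=o(1)$. Then with high probability every set of $s$ vertices of $G(\mathbf d)$, where $1\le s\le s_0$, spans fewer than $(1+\eta)s$ edges.
\end{lemma}

\begin{proof}
The hypothesis implies $\Delta^2s_0=o(m)$. Condition on $P$ being simple. We claim that any $h\le2s_0$ given pairs all belong to $P$ with probability at most $m^{-h}$.

Consider a simple pairing that contains the first $j$ of them, the last being $xy$. Choose an ordered pair $(x',y')$ such that $x'y'$ is a pair of the pairing other than these $j$, and neither $x'$ nor $y'$ lies at a vertex equal or adjacent to that of $x$ or $y$. There are at least $2m-2j-4\Delta(\Delta+1)\ge m$ choices. Replacing $xy,x'y'$ by $xx',yy'$ gives a simple pairing that contains the first $j-1$ pairs. The original pairing and the choice can be recovered from it. So the $j$th pair has conditional probability at most $1/m$, which proves the claim.

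Suppose that the conclusion fails, and take a smallest offending set, of size $s$. It spans at least $h=\lceil(1+\eta)s\rceil\le2s$ edges, and by minimality any $h$ of them cover all its vertices. To specify these $h$ pairs, choose one of their points at each of the $s$ vertices, then their other $2h-s$ points, and then the way the points are paired. The expected number of such configurations is at most
\[
\binom{2m}{s}\binom{s\Delta}{2h-s}(2h)^hm^{-h}
\le\Big(\frac{6m}{s}\Big)^s(3\Delta)^{2h-s}\Big(\frac{4s}{m}\Big)^h
=(72\Delta)^s\Big(\frac{36\Delta^2s}{m}\Big)^{h-s}.
\]
This is at most $\big(72\Delta(36\Delta^2s_0/m)^\eta\big)^s$, and the sum over $s\ge1$ is $o(1)$.
\end{proof}

\section{Discharging}

In this section we first prove a deterministic lemma by discharging, and then deduce the two theorems. A matching $M$ is \emph{uniquely restricted} if no cycle alternates between edges of $M$ and edges outside $M$. Such a matching can be given a new color without creating a bichromatic cycle.

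\begin{lemma}\label{matching}
Let $g>104$ be an integer and put $\eta=\frac16-\frac{17}{g-2}$. Let $H$ be a graph in which every nonempty set of $s$ vertices spans fewer than $(1+\eta)s$ edges. Let $\mathcal P$ be a family of paths of $H$, each with $g$ edges, no two of which have a common subpath with two edges. Then $H$ has a uniquely restricted matching that contains an edge of every cycle of $H$ and of every path of $\mathcal P$.
\end{lemma}

\begin{proof}
Take a counterexample with the smallest number $s$ of vertices. Let $T$ be the set of ends of the paths in $\mathcal P$.

\medskip\noindent{\bf Claim 1.} $|T|\le20s/(g-2)$.

\medskip
Every subgraph of $H$ has a vertex of degree at most $2$, so $H$ has an orientation with all outdegrees at most $2$. Call a path with two edges \emph{good} if one of its edges is directed away from its middle vertex. There are at most $\sum_v2d_H(v)<5s$ good paths.

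Consider two consecutive inner vertices of a path in $\mathcal P$. One of them is the tail of the edge between them. So each path in $\mathcal P$ contains at least $(g-2)/2$ good paths. Hence $|\mathcal P|\le10s/(g-2)$, and the claim follows.

\medskip
Call a vertex \emph{plain} if it has degree $2$ and is not in $T$. A cycle of $H$ or a path of $\mathcal P$ that contains a plain vertex contains both edges at that vertex.

\medskip\noindent{\bf Claim 2.} $H$ contains none of the following.
\begin{enumerate}
\item[(a)] A vertex outside $T$ of degree at most $1$.
\item[(b)] A path $xyz$ of three plain vertices.
\item[(c)] Two adjacent plain vertices $x,y$ with a common neighbor.
\item[(d)] A vertex $w\notin T$ of degree $3$ with paths $wxy$ and $wx'y'$, where $x,y,x',y'$ are distinct plain vertices.
\end{enumerate}

In case (a), delete the vertex. It lies on no cycle and on no path of $\mathcal P$, so this contradicts minimality.

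In the other cases, delete the named vertices, discard the paths of $\mathcal P$ that meet them, and take the matching given by minimality. Add $xy$ to it in cases (b) and (c), and add $wx$ and $x'y'$ in case (d). Every cycle through a deleted vertex, and every discarded path, contains an added edge.

An alternating cycle must also contain an added edge. In case (b) it would pass through the uncovered vertex $z$. In case (c) it would be a triangle. In case (d), if it contains $x'y'$, then it contains $x'w$ and hence $wx$; and if it contains $wx$, then it passes through the uncovered vertex $y$. All of these are impossible. So $H$ is not a counterexample, and the claim is proved.

\medskip
By (b), each component of the subgraph induced by the plain vertices has one or two vertices, and exactly two edges leave it. Give every vertex the charge $\omega(v)=d_H(v)-2$. The total charge is less than
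\[
2\eta s=\frac s3-\frac{34s}{g-2}.
\]
We use one rule.

\medskip\noindent
$(R)$ For every edge from a non-plain vertex $v$ to such a component, $v$ sends $\frac16$ to each vertex of the component.

\medskip
Let $\omega'$ be the final charge. If $v$ is plain, then $\omega'(v)=\frac13$. Let $v\notin T$ be non-plain, so that $d_H(v)\ge3$ by (a). If $d_H(v)=3$, then by (c) and (d) at most one edge at $v$ leads to a component with two vertices. Thus $\omega'(v)\ge1-\frac46=\frac13$. If $d_H(v)\ge4$, then $\omega'(v)\ge\frac23d_H(v)-2>\frac13$. Finally, a vertex $v\in T$ has $\omega'(v)\ge\frac23d_H(v)-2\ge-\frac43$.

By Claim 1, the total charge is at least
\[
\frac s3-\frac53|T|\ge\frac s3-\frac{100s}{3(g-2)},
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{almost}}

Let $t=C\Delta^2\log m$, where $C$ is a large absolute constant. Let $\mathcal A$ be the event that $b(\lambda,P)>3t$ for every labeling $\lambda$ compatible with $(P,Q)$. By Lemmas \ref{lower} and \ref{planted},
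\[
Z_0\Pr(\mathcal A)\le\sum_\lambda\Pr\big(\lambda\text{ is compatible and }b(\lambda,P)>3t\big)
\le3\cdot2^{-t}(en)^{3K^2}\,\E Z .
\]
Lemma \ref{upper} and Fact \ref{simple} now give
\[
\Pr(\mathcal A\mid P\text{ is simple})\le3\cdot2^{-t}(en)^{3K^2}(15n^2)^ke^{c\Delta^2}.
\]
Since $n\le2m$ and $K\le2\Delta$, this is at most $m^{-\Delta^2}$ when $C$ is large enough.

Hence, with probability at least $1-m^{-\Delta^2}$, the graph $G=G(\mathbf d)$ has a $\lambda$-coloring $\phi$ and a set $B$ of at most $3t$ edges that contains all blank edges and meets all bichromatic cycles. The restriction of $\phi$ to $G-B$ is an acyclic coloring with $K$ colors. \qed

\subsection{Proof of Theorem \ref{main}}

Choose a constant $g>104$ so large that $\eta=\frac16-\frac{17}{g-2}$ satisfies
\[
\Big(\frac1{11}-\varepsilon\Big)(1+5\eta)<\eta .
\]
This is possible because the inequality holds at $\eta=\frac16$. For any $s_0=O(\Delta^3\log m)$ we then have
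\[
\Delta(\Delta^2s_0/m)^\eta=O\big(\Delta^{1+5\eta}m^{-\eta}\log m\big)=o(1).
\]
So with high probability $G=G(\mathbf d)$ satisfies the conclusion of Lemma \ref{density} for such an $s_0$. With high probability it also has $F_1,\dots,F_k$, $\phi$ and $B$ as in the previous proof. Assume that both statements hold.

For each odd cycle of each $F_i$ we choose a \emph{window}. If the cycle has at most $g$ edges, the window is the whole cycle. Otherwise it is a subpath with $g$ edges that contains the blank edge. Let $W$ consist of $B$ and the edges of all windows. Then $|W|\le g|B|$.

Since $B\subseteq W$, any two colors $\alpha,\beta$ form a union of paths in $G-W$. Call such a maximal path a \emph{link} if it has at least one edge and contains an end of some edge of $W\cap F_i$, where $\alpha$ or $\beta$ is one of the two colors of $F_i$. An edge of $W$ has two ends, its multigraph $F_i$ has two colors, and there are fewer than $K$ choices for the other color. So there are at most $4K|W|$ links.

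Let $\mathcal P$ consist of the windows that are paths, together with one subpath with $g$ edges from each link that has at least $g$ edges. Windows are edge-disjoint from one another and from the links, and two consecutive edges of a link determine that link. Thus no two members of $\mathcal P$ have a common subpath with two edges.

Let $S$ be the set of vertices that lie on an edge of $W$, on a member of $\mathcal P$, or on a link with fewer than $g$ edges. Then
\[
|S|\le2|W|+4(g+1)K|W|=O(\Delta^3\log m),
\]
so Lemma \ref{matching} applies to $G[S]$ and $\mathcal P$. Let $M$ be the matching it provides.

Every window contains an edge of $M$. Recolor inside each window so that the blank edge of its odd cycle becomes an edge of $M$. This gives a $\lambda$-coloring $\phi'$ that agrees with $\phi$ outside $W$ and has all its blank edges in $M$. Now give every edge of $M$ the color $K+1$. The result is a proper edge coloring of $G$.

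Suppose that it has a bichromatic cycle $D$. If $D$ uses the color $K+1$, then all its vertices are covered by $M$. So $D$ is an alternating cycle of $G[S]$, which is impossible.

Hence $D$ avoids $M$ and is a bichromatic cycle of $\phi'$. It contains an edge of $W$, because $\phi$ is acyclic on $G-W$. Every component of $D-W$ that has an edge is therefore a link. If one of these links has at least $g$ edges, then $D$ contains a member of $\mathcal P$. Otherwise $D$ is a cycle of $G[S]$. In both cases $D$ contains an edge of $M$, a contradiction. Thus $\chi'_a(G)\le K+1$. \qed

\section{Open Problems}

The exponent $1/11$ comes from the density bound in Lemma \ref{matching}, and we do not expect it to be the limit of the method. For $d$-regular graphs, Theorem \ref{almost} leaves only $o(n)$ edges uncolored whenever $d=o(\sqrt{n/\log n})$. This is few enough for a single color class, but our argument does not control their positions in that range.

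\begin{problem}
Prove Conjecture \ref{conj} for almost all $d$-regular graphs with $d=o(\sqrt{n/\log n})$.
\end{problem}

\begin{problem}
Prove Conjecture \ref{conj} for almost all graphs on $n$ vertices.
\end{problem}

\end{document}
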